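\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}}
\newcommand{\len}{\ensuremath{\mathsf{length}}}
\newcommand{\dist}{\ensuremath{\mathsf{dist}}}
\newcommand{\cost}{\ensuremath{\mathsf{cost}}}
\newcommand{\miss}{\ensuremath{\mathsf{miss}}}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\atree}{\alpha_{\mathrm{tree}}}
\newcommand{\atour}{\alpha_{\mathrm{tour}}}
\newcommand{\pcst}{\textsf{PCST}\xspace}
\newcommand{\pctsp}{\textsf{PCTSP}\xspace}
\newcommand{\spcst}{\textsf{SPCST}\xspace}
\newcommand{\spctsp}{\textsf{SPCTSP}\xspace}
\newcommand{\spcsf}{\textsf{SPCSF}\xspace}
\newtheorem{theorem}{Theorem}
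\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal Approximations for Submodular Prize-collecting\\ Network Design on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give optimal approximation algorithms for \textsf{Submodular Prize-Collecting Steiner Tree} (\spcst) and \textsf{Submodular Prize-Collecting TSP} (\spctsp) on planar graphs, and on graphs of any fixed treewidth. For each problem and each of these classes we define a constant $\alpha$ that depends on the graphs alone. A deterministic polynomial-time algorithm achieves the ratio $\alpha+\eps$, whereas the ratio $\alpha-\eps$ requires exponentially many queries to the penalty function. If the function is given as a circuit, the ratio $\alpha-\eps$ is impossible unless $\mathrm{NP}=\mathrm{RP}$. On planar graphs, $\alpha$ lies between $32/23$ and $\e/(\e-1)$ for trees, and between $3/2$ and $15/8$ for tours. On cactus graphs it is exactly $4/3$ for trees. The lower bounds $32/23$ and $3/2$ already hold on series-parallel graphs, and they exceed the ratios known for \textsf{Steiner Tree} and \textsf{TSP} on arbitrary graphs. Thus, with submodular penalties, graphs of treewidth two are strictly harder than general graphs are without penalties.
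\end{abstract}

\section{Introduction}

In a prize-collecting problem, a network may leave some of its clients unserved at a price. In \textsf{Prize-Collecting Steiner Tree} (\pcst) the network is a tree containing a given root, and in \textsf{Prize-Collecting TSP} (\pctsp) it is a closed walk through the root. The objective is the length of the network plus a penalty for each vertex that it misses. Penalties often fail to add up in this way. A contract may be lost as soon as any one of its sites is left out, and a fallback service may become cheaper per client as more clients use it. Such effects are captured by charging $\pi(U)$ for the set $U$ of missed vertices, where $\pi$ is monotone and submodular.\footnote{That is, $\pi(A)\le\pi(B)$ for $A\subseteq B$, and $\pi(A)+\pi(B)\ge\pi(A\cup B)+\pi(A\cap B)$ for all $A,B$. Unless we say otherwise, $\pi$ is accessed through an oracle that returns $\pi(U)$ when given $U$.} The resulting problems are \spcst and \spctsp. The former is the rooted case of \textsf{Submodular Prize-Collecting Steiner Forest} (\spcsf), whose demands are pairs of vertices.

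Bateni, Hajiaghayi and Marx~\cite{BHM} studied these problems on planar graphs in order to find the limits of the reduction to bounded treewidth. They showed that the reduction survives submodular penalties, and they derived PTASs for \pcst and \pctsp. They also showed that the forest problem and \spcst are APX-hard on series-parallel graphs. So prizes can destroy a PTAS, and two questions remain. First, if there is no PTAS, what is the best ratio on planar and bounded-treewidth graphs? Second, the separation in~\cite{BHM} concerns graphs on which the problem without prizes is easy. Do prizes also add hardness on general graphs, where that problem is itself APX-hard?

We answer both questions for trees and tours with submodular penalties. The best ratio is attained by solving a convex program over distributions of solutions and rounding it at a threshold. We prove this by turning every instance on which the rounding does badly into a family of instances on which every efficient algorithm does as badly. Two small series-parallel examples then answer the second question affirmatively.

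\textbf{Related work.}
Submodular penalties in network design go back to Hayrapetyan, Swamy and Tardos~\cite{HST} and to Sharma, Swamy and Williamson~\cite{SSW}. On general graphs, Hajiaghayi, Khandekar, Kortsarz and Nutov~\cite{HKKN} obtained the factor $2.54$ for \spcsf, and Ahmadi, Gholami, Hajiaghayi, Jabbarzade and Mahdavi~\cite{AGHJMsub} improved it to $2$. We know of no published factor below $2$ for \spcst or \spctsp on planar graphs, and of no published lower bound beyond constants very close to $1$. With additive penalties, general graphs admit the factors $1.7994$ for \pcst~\cite{AGHJMtree} and $1.599$ for \pctsp~\cite{BKN}. Without penalties they admit $\ln4+\eps$ for \textsf{Steiner Tree}~\cite{BGRS}, $3/2-10^{-36}$ for metric \textsf{TSP}~\cite{KKO}, and $1.994$ for \textsf{Steiner Forest}~\cite{AGHJMforest,GT}.

Several of our tools are borrowed. Rounding at a random threshold is due to Goemans (see~\cite{Goemans}), and it was used for submodular penalties in~\cite{HKKN}. Running the ellipsoid method with an approximation algorithm as its oracle follows Carr and Vempala~\cite{CV}. Blauth and N\"agele~\cite{BN} analyze \pctsp by sampling a tree and pruning it at a threshold, which is close in spirit to Section~\ref{sec:upper}. Diamond-like gadgets appear in the integrality gap of K\"onemann et al.~\cite{KOPRSV} for the forest problem.

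Our query lower bound hides a planted solution in a truncated function, in the manner of Svitkina and Fleischer~\cite{SF} and Goel et al.~\cite{GKTW}. The closest precedent for matching such a bound to a convex program is Vondr\'ak's symmetry gap~\cite{Vondrak}, as applied to submodular labeling problems by Ene, Vondr\'ak and Wu~\cite{EVW}. The passage from oracles to circuits by list decoding is due to Dobzinski and Vondr\'ak~\cite{DV}.

\section{Contributions}

An instance of \spcst or \spctsp is a triple $(G,r,\pi)$, where $G=(V,E)$ is a connected graph with nonnegative rational edge lengths $c_e$, and $r$ is its root. A \emph{solution} $F$ is a tree containing $r$ in the case of \spcst. In the case of \spctsp it is a closed walk through $r$, which may repeat edges. We write $U(F)$ for the set of vertices that $F$ misses, and put $\cost(F):=\len(F)+\pi(U(F))$. The minimum cost is $\OPT$. The \emph{additive version} of either problem has $\pi(U)=\sum_{v\in U}w_v$.

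The constant that governs approximability is defined without reference to penalties. Fix one of the two problems. A \emph{mixture} on $(G,r)$ is a probability distribution, with rational probabilities, on finitely many solutions. For a random solution $F$ drawn from a mixture, and for $\zeta\in[0,1]$, define
\begin{align*}
 L&:=\E[\len(F)], & z_v&:=\Pr[v\in U(F)],\\
 R_\zeta&:=\{v\in V: z_v\le\zeta\}, & C(\zeta)&:=\min\{\len(F'): F'\text{ is a solution visiting }R_\zeta\}.
\end{align*}
Thus $C(\zeta)$ is the price of serving, with certainty, every vertex that the mixture misses with probability at most $\zeta$. It is a nondecreasing step function. For a class $\G$ of rooted weighted graphs, let $\kappa(\G)$ be the largest $\kappa\in[0,1]$ such that
\begin{equation}\label{eq:def}
 \int_0^{\kappa}C(\zeta)\,d\zeta\;\le\;L\qquad\text{for every mixture on every member of }\G .
\end{equation}
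The \emph{threshold} of $\G$ is $\alpha(\G):=1/\kappa(\G)$. We write $\atree$ or $\atour$ when the problem matters. Theorem~\ref{thm:values} below shows that the threshold is always less than $2$.

Our first theorem reduces submodular penalties to additive ones at the price of the threshold.

\begin{theorem}\label{thm:alg}
If the additive version has a PTAS on $\G$, then for every constant $\eps>0$ the submodular version has a deterministic polynomial-time $(\alpha(\G)+\eps)$-approximation algorithm on $\G$.
\end{theorem}

Section~\ref{sec:alg} contains the proof. By~\cite{BHM}, the hypothesis holds for both problems on planar graphs and on graphs of any fixed treewidth.

The second theorem says that this loss cannot be avoided. Call $\G$ \emph{closed under gluing} if taking several copies of a member and identifying their roots always gives a member. Planar graphs, graphs of treewidth at most $k$, and cactus graphs have this property; see Appendix~\ref{app} for the definitions.

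\begin{theorem}\label{thm:hard}
Let $\G$ be closed under gluing, and let $1\le\alpha'<\alpha(\G)$.
\begin{enumerate}
\item A randomized algorithm that finds an $\alpha'$-approximate solution with probability at least $1/2$ on every instance over $\G$ must make $2^{\Omega(n)}$ oracle queries on some $n$-vertex instances, for infinitely many $n$.
\item If $\pi$ is given by a circuit, no polynomial-time $\alpha'$-approximation algorithm exists on $\G$ unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:hard}. The first part needs no complexity assumption. Together, the two theorems identify the best possible ratio for planar \spcst and planar \spctsp. In Section~\ref{sec:values} we estimate it.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item Every class $\G$ has $\atree(\G)\le \e/(\e-1)<1.582$ and $\atour(\G)\le15/8$.
\item If $\G$ contains the series-parallel graphs, then $\atree(\G)\ge32/23>1.391$ and $\atour(\G)\ge3/2$.
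\item The class of cactus graphs has $\atree=4/3$.
\end{enumerate}
\end{theorem}

The hard graphs of~\cite{BHM} consist of cycles and edges through a common vertex, so they are cactus graphs. The third part therefore settles \spcst numerically on the class where its APX-hardness was found. Since $\ln4<1.387$, the second part combines with Theorem~\ref{thm:hard} and with~\cite{BGRS,KKO} to give the following separation.

\begin{corollary}\label{cor:sep}
In the oracle model, \spcst on series-parallel graphs is strictly harder to approximate than \textsf{Steiner Tree} on general graphs, and \spctsp on series-parallel graphs is strictly harder to approximate than metric \textsf{TSP} on general graphs. The same holds for penalties given by circuits unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

Our results fall short of a complete picture in two respects. We do not determine the numerical value of the planar thresholds beyond the intervals above. We also do not settle the forest problem. The lower bound $32/23$ applies to \spcsf, which contains \spcst, but Theorem~\ref{thm:alg} gives no algorithm for it, because its additive version has no PTAS unless $\mathrm{P}=\mathrm{NP}$~\cite{BHM}. We leave both questions open.

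\section{Reduction to additive penalties}\label{sec:alg}

This section proves Theorem~\ref{thm:alg}. After scaling, lengths and penalties are integers of polynomial bit length. We may assume that $\pi(\emptyset)=0$, since subtracting $\pi(\emptyset)$ from every value only makes approximation harder. We may also assume that a walk uses each edge at most twice. Let $0<\eps\le1$, and let $\mathcal A$ be a $(1+\eps)$-approximation algorithm for the additive version.

The proof has two steps. We first find a mixture whose cost, measured by the Lov\'asz extension of $\pi$, is nearly at most $\OPT$. We then round it.

\subsection{Finding a mixture}

Let $P:=\{w\in\mathbb R_{\ge0}^V: w(A)\le\pi(A)\text{ for all }A\subseteq V\}$. The Lov\'asz extension of $\pi$ at $z\in[0,1]^V$ is
\begin{equation}\label{eq:lovasz}
 \hat\pi(z):=\int_0^1\pi(\{v:z_v>\zeta\})\,d\zeta=\max_{w\in P}\;w\cdot z .
\end{equation}
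The second equality is Edmonds' theorem, and the greedy algorithm finds a maximizer~\cite{Edmonds}.

\begin{lemma}\label{lem:mixture}
In polynomial time we can find a mixture with $L+\hat\pi(z)\le\max\{1/4,\,(1+\eps)^2\OPT\}$.
\end{lemma}

\begin{proof}
For a number $B>0$, consider the following system in the variables $w$:
\begin{equation}\label{eq:system}
 w\in P,\qquad \len(F)+w(U(F))\ge B\quad\text{for all solutions }F .
\end{equation}
We run the ellipsoid method on it. If the current point $w$ lies outside $P$, submodular minimization finds a violated constraint~\cite{GLS}. Otherwise we run $\mathcal A$ with penalties $w$. If the solution it returns violates~\eqref{eq:system}, we use that constraint. If it does not, we stop and say that $B$ \emph{fails}.

An optimal solution $F^*$ satisfies $\len(F^*)+w(U(F^*))\le\OPT$ for every $w\in P$. Hence $\mathcal A$ always returns a solution of value at most $(1+\eps)\OPT$, and no $B>(1+\eps)\OPT$ fails. We try $B=(1+\eps)^i/4$ for $i=0,1,2,\dots$, and take the first value that does not fail. It is at most the bound in the statement.

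For this $B$, let $\F$ be the polynomial-size set of solutions returned by $\mathcal A$. Every answer given to the ellipsoid method is correct for the subsystem of~\eqref{eq:system} in which $F$ ranges over $\F$, and no point was accepted. So this subsystem is infeasible:
\[
 \max_{w\in P}\ \min_{F\in\F}\ \bigl[\len(F)+w(U(F))\bigr]<B .
\]
By the minimax theorem and~\eqref{eq:lovasz}, some distribution on $\F$ has $L+\hat\pi(z)<B$. Minimizing $L+\hat\pi(z)$ over distributions on $\F$ is a linear program with $|\F|+1$ variables and one constraint for each vertex of $P$, besides those defining a distribution. The greedy algorithm separates over these constraints, so we can find a rational optimum in polynomial time.
\end{proof}

\subsection{Rounding at a threshold}

Algorithm~\ref{alg} tries every threshold, so it does not need to know $\alpha(\G)$.

\begin{algorithm}
\caption{\textsc{Threshold-Rounding}\label{alg}}
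\textbf{Input:} An instance $(G,r,\pi)$ and a parameter $\eps$.\\
\textbf{Output:} A solution $F$.
\begin{algorithmic}[1]
\STATE Compute the mixture of Lemma~\ref{lem:mixture} and its vector $z$.
\FOR{each value $\zeta\in\{z_v:v\in V\}$}
\STATE Run $\mathcal A$ with penalty $4\,\len(G)+1$ on the vertices of $R_\zeta$ and penalty $0$ elsewhere. Call the result $F_\zeta$.
\ENDFOR
\STATE Output the solution $F_\zeta$ of least cost with respect to $\pi$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Since $C(\zeta)\le2\,\len(G)$, the solution $F_\zeta$ visits all of $R_\zeta$ and has length at most $(1+\eps)C(\zeta)$. By monotonicity,
\[
 \cost(F_\zeta)\le(1+\eps)C(\zeta)+\pi(\{v:z_v>\zeta\}).
\]
As $z_r=0$, every set $R_\zeta$ with $\zeta\in[0,1]$ is among those tried. Average the last inequality over $\zeta\in[0,\kappa]$, where $\kappa=\kappa(\G)$. By~\eqref{eq:def} and~\eqref{eq:lovasz}, the output costs at most
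\[
 \frac{(1+\eps)L+\hat\pi(z)}{\kappa}\le(1+\eps)\,\alpha(\G)\max\{1/4,\,(1+\eps)^2\OPT\}.
\]
If $\OPT\ge1$, this is $(\alpha(\G)+O(\eps))\OPT$. If $\OPT=0$, it is less than $1$ because $\alpha(\G)<2$, so the output has cost $0$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Thresholds for \spcst and \spctsp}\label{sec:values}

We prove the three parts of Theorem~\ref{thm:values} in turn. Nothing in this section is algorithmic.

\subsection{Upper bounds on all graphs}\label{sec:upper}

Fix a mixture. It is convenient to work with $y_v:=1-z_v$ and $\theta:=1-\zeta$, so that $R_\zeta=\{v:y_v\ge\theta\}$. We bound $C(1-\theta)$ by drawing a solution $F$ and attaching to it the vertices of $R_\zeta$ that it misses. The cost of attaching them is charged to the places where $F$ crosses moats around $R_\zeta$.

For a tree $F$ rooted at $r$ and an edge $e\in F$, let $\lambda_e$ be the largest $y_v$ among the vertices of $F$ below $e$. This number depends on $F$ but not on $\theta$.

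\begin{lemma}\label{lem:augment}
Let $0<\theta\le1$. For tours, $C(1-\theta)\le(2/\theta-1)L$. For trees,
\[
 C(1-\theta)\le\E\Biggl[\,\sum_{e\in F:\ \lambda_e\ge\theta}c_e\max\Bigl\{\frac1\theta,\ \frac{2-\lambda_e}{\lambda_e}\Bigr\}\Biggr].
\]
\end{lemma}

\begin{proof}
Put $R:=\{v:y_v\ge\theta\}$, and note that $r\in R$. For $t>0$, join two vertices of $R$ if their distance is at most $2t$, and call the resulting components the \emph{$t$-clusters}. Let $\miss(t)$ be the number of $t$-clusters that contain no vertex of $F$.

Take the shortest-path metric on $R$ and contract the vertices visited by $F$. The edges of length at most $2t$ then form at most $1+\miss(t)$ components. By Kruskal's algorithm, all of $R$ can therefore be attached to $F$ by paths of total length at most
\[
 A:=2\int_0^\infty\miss(t)\,dt .
\]
For a cluster $X$, let $y_X:=\max_{v\in X}y_v\ge\theta$. The solution $F$ meets $X$ with probability at least $y_X$, so
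\[
 \Pr[F\text{ misses }X]\le 1-y_X\le\frac{1-y_X}{y_X}\Pr[F\text{ meets }X].
\]
The cluster of $r$ is never missed. Hence
\begin{equation}\label{eq:charge}
 \E[A]\le\E\Biggl[\int_0^\infty\sum_{X}\frac{2(1-y_X)}{y_X}\,dt\Biggr],
\end{equation}
where the sum is over the $t$-clusters $X$ that meet $F$ and do not contain $r$.

Now regard each edge as a line segment of its length. The \emph{boundary} of a $t$-cluster $X$ is the set of points at distance exactly $t$ from $X$. Distinct $t$-clusters are more than $2t$ apart. So their boundaries are disjoint, and every boundary point is at distance exactly $t$ from $R$. We ignore the finitely many $t$ for which some vertex is at distance exactly $t$ from $R$. All boundary points are then interior to edges. Along an edge $e$, the function $\dist(\cdot,R)$ is piecewise linear with slopes $\pm1$. Consequently
\begin{equation}\label{eq:coarea}
 \int_0^\infty\#\{p\in e:\dist(p,R)=t\}\,dt=c_e .
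\end{equation}

\emph{Tours.} If $X$ occurs in~\eqref{eq:charge}, the walk $F$ passes the boundary of $X$ at least twice, once on its way from $r$ to $X$ and once on its way back. Charge $(1-\theta)/\theta$ to each passage. This covers the term of $X$, so~\eqref{eq:coarea} gives $\E[A]\le L(1-\theta)/\theta$. Traversing each attaching path twice turns $F$ into a closed walk that visits $R$. Thus $C(1-\theta)\le L+2\E[A]\le(2/\theta-1)L$.

\emph{Trees.} Let $F_\theta$ consist of the edges of $F$ with $\lambda_e\ge\theta$. It is the smallest subtree of $F$ containing the vertices of $R$ that $F$ visits, so $C(1-\theta)\le\E[\len(F_\theta)+A]$. If $X$ occurs in~\eqref{eq:charge}, then $F_\theta$ contains at least one boundary point of $X$. If it contains two or more, charge $(1-\theta)/\theta$ to each.

Suppose instead that it contains exactly one boundary point $p$, lying on an edge $e$. Some $v\in X$ lies below $e$, because a path from $r$ to $X$ must pass the boundary. Let $u$ be a vertex below $e$ with $y_u=\lambda_e$. Then $u\in R$, and the path from $v$ to $u$ in $F_\theta$ avoids $p$. This path stays within distance $t$ of $X$, so $u\in X$. Hence $y_X\ge\lambda_e$, and a charge of $2(1-\lambda_e)/\lambda_e$ on $p$ covers the term of $X$.

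In either case, a point of $e$ is charged at most $\max\{(1-\theta)/\theta,\ 2(1-\lambda_e)/\lambda_e\}$. Integrating with~\eqref{eq:coarea} and adding $\len(F_\theta)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(1)]
For tours, Lemma~\ref{lem:augment} gives
\[
 \int_0^{8/15}C(\zeta)\,d\zeta\le L\int_{7/15}^1\Bigl(\frac2\theta-1\Bigr)d\theta=\Bigl(2\ln\frac{15}7-\frac8{15}\Bigr)L\le 0.992\,L .
\]
So $\kappa(\G)\ge8/15$.

For trees, we integrate the bound of the lemma over $\theta\in[1/\e,1]$, and show that each edge contributes at most its length. An edge with $\lambda_e<1/\e$ contributes nothing. Otherwise put $\lambda:=\lambda_e$ and $\mu:=\lambda/(2-\lambda)\le\lambda$. The edge contributes $c_e$ times
\[
 J:=\int_{1/\e}^{\lambda}\frac{d\theta}{\min\{\theta,\mu\}} .
\]
If $\mu\ge1/\e$, then $J=(1+\ln\mu)+(\lambda-\mu)/\mu=2+\ln\mu-\lambda$. This is at most $1$, since $\ln\mu\le\mu-1\le\lambda-1$. If $\mu<1/\e$, then $J=2-\lambda-1/(\e\mu)<1$. So $\kappa(\G)\ge1-1/\e$.
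\end{proof}

\subsection{Lower bounds on series-parallel graphs}

Both examples depend on an integer $q\ge2$, which we let tend to infinity.

\begin{proof}[Proof of Theorem~\ref{thm:values}(2)]
\emph{Trees.} Place $4q$ \emph{junctions} in a cyclic order. Join each consecutive pair by a \emph{diamond}, consisting of an upper and a lower path, each made of $q$ edges of length $1/q^2$. Every $q$-th junction is a \emph{corner}, and the root is a corner. The corners divide the graph into four \emph{sides}, and crossing a side takes length $1$. The graph has treewidth two.

The mixture omits one side at random. On the other three it takes either all upper paths or all lower paths, each with probability $1/2$. Thus $L=3$. We have $z_v=0$ at the corners, $z_v=1/4$ at the other junctions, and $z_v=5/8$ at the remaining vertices.

A tree containing the corners crosses at least three sides. A tree containing the junctions crosses at least $4q-1$ diamonds. A spanning tree has $4q(2q-1)-1$ edges. Therefore
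\[
 C(\zeta)\ge\begin{cases}3&\text{for }0\le\zeta<1/4,\\ 4-1/q&\text{for }1/4\le\zeta<5/8,\\ 8-5/q&\text{for }\zeta\ge5/8.\end{cases}
\]
For $\kappa\ge5/8$, the integral of the right-hand side over $[0,\kappa]$ tends to
\[
 \frac34+\frac32+8\Bigl(\kappa-\frac58\Bigr)=3+8\Bigl(\kappa-\frac{23}{32}\Bigr).
\]
So every $\kappa>23/32$ violates~\eqref{eq:def} once $q$ is large.

\emph{Tours.} Join $r$ to a vertex $u$ by three internally disjoint paths, each made of $q$ edges of length $1/q$. The mixture takes the cycle formed by two of the paths, chosen at random. Thus $L=2$, $z_u=0$, and $z_v=1/3$ at the inner vertices of the paths. We have $C(\zeta)=2$ for $\zeta<1/3$.

Consider a closed walk that visits every vertex. Along each of the three paths, the multiplicities of the edges have the same parity. An odd path contributes length at least $1$. An even path has at most one unused edge, so it contributes at least $2-2/q\ge1$. The degree of $r$ in the walk is even, so at least one path is even. Hence $C(\zeta)\ge4-2/q$ for $\zeta\ge1/3$. The resulting lower bound on $\int_0^\kappa C$ tends to
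\[
 \frac23+4\Bigl(\kappa-\frac13\Bigr)=2+4\Bigl(\kappa-\frac23\Bigr).
\]
So every $\kappa>2/3$ violates~\eqref{eq:def} once $q$ is large.
\end{proof}

\subsection{Cactus graphs}

We first treat a single block.

\begin{lemma}\label{lem:cycle}
If $G$ is an edge or a cycle, every mixture of trees satisfies $\int_0^{3/4}C(\zeta)\,d\zeta\le L$.
\end{lemma}

\begin{proof}
We may scale $G$ to have total length $1$. If $G$ is an edge $rv$, the two sides of the inequality are $\max\{0,3/4-z_v\}$ and $1-z_v$.

Let $G$ be a cycle. List its elements in order, starting at $r$ and alternating between vertices and edges. Extend $z$ to edges by $z_e:=\Pr[e\notin F]$. Every tree containing $r$ misses one contiguous run of this list. Its indicator therefore increases once along the list. By averaging, the sum of the increases of $z$ along the list is at most $1$.

Suppose that the elements with $z>\zeta$ form $\nu(\zeta)$ maximal runs, of total length $\ell(\zeta)\le1$. The integral of $\nu$ equals the sum of the increases of $z$. Hence
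\[
 \int_0^1\nu(\zeta)\,d\zeta\le1,\qquad L=1-\int_0^1\ell(\zeta)\,d\zeta .
\]
Let $\zeta^*$ be the largest value of $z$. Then $\nu\ge1$ below $\zeta^*$, and $\nu=\ell=0$ from $\zeta^*$ on.

A tree that misses a vertex misses both of its edges, so each run begins and ends with an edge. Deleting the longest run leaves a path containing $R_\zeta$. Thus $C(\zeta)\le1-\ell(\zeta)/\nu(\zeta)$ for $\zeta<\zeta^*$, while $C(\zeta)\le 1$ always. It follows that
\[
 \int_0^{3/4}C(\zeta)\,d\zeta-L\le-\frac14+\int_0^{\min\{\zeta^*,3/4\}}\Bigl(1-\frac1{\nu(\zeta)}\Bigr)d\zeta+\max\Bigl\{0,\zeta^*-\frac34\Bigr\}.
\]
If $\zeta^*\le3/4$, use $1-1/\nu\le\nu/4$. The integral on the right is then at most $1/4$. If $\zeta^*>3/4$, use $1-1/\nu\le(\nu-1)/2$, which holds for all integers $\nu\ge1$. The integral is then at most $(1-\zeta^*)/2$, and the right-hand side is at most $(\zeta^*-1)/2$. In both cases the right-hand side is nonpositive.
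\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(3)]
Fix a mixture on a cactus graph. For a block $B$, let $r_B$ be the vertex through which every path from $r$ enters $B$. Let $L_B$ be the expected length of $F$ inside $B$. Let $C_B(\zeta)$ be the least length of a subtree of $B$ containing $R_\zeta\cap V(B)$; it is $0$ if that set is empty.

If $v\in R_\zeta$, then every cut vertex between $r$ and $v$ belongs to $R_\zeta$ too. So these subtrees join up, and $C(\zeta)\le\sum_BC_B(\zeta)$. It suffices to show that $\int_0^{3/4}C_B\le L_B$.

Let $p:=1-z_{r_B}$. We have $C_B(\zeta)=0$ for $\zeta<1-p$, which settles the case $p\le1/4$. Otherwise, condition on $r_B\in F$ and restrict $F$ to $B$. This gives a mixture on $(B,r_B)$ with expected length $L'=L_B/p$. Its cost function $C'$ satisfies $C_B(\zeta)=C'((\zeta-1+p)/p)$ for $\zeta\ge1-p$. By Lemma~\ref{lem:cycle},
\[
 \int_0^{3/4}C_B(\zeta)\,d\zeta=p\int_0^{1-1/(4p)}C'(\zeta)\,d\zeta\le p\int_0^{3/4}C'(\zeta)\,d\zeta\le L_B .
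\]
So $\kappa\ge3/4$.

For the converse, take a cycle of $2q$ edges of length $1/q$, and mix the two paths from $r$ to its antipode equally. Then $L=1$. We have $C(\zeta)=1$ for $\zeta<1/2$, and $C(\zeta)=2-1/q$ for $\zeta\ge1/2$. Every $\kappa>3/4$ violates~\eqref{eq:def} once $q$ is large.
\end{proof}

\section{Hardness of beating the threshold}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}; the argument is the same for trees and tours. We glue many copies of a mixture that violates~\eqref{eq:def}, and secretly assign one solution of the mixture to each copy. The penalty function rewards this assignment. On sets that are uncorrelated with the secret, however, it coincides with a function for which rounding at a threshold is essentially optimal.

\paragraph{The starting mixture}
Let $\kappa':=1/\alpha'$. Since $\kappa(\G)<\kappa'\le1$, some mixture on some $(G,r)\in\G$ has $\int_0^{\kappa'}C>L$.

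We may assume that the mixture is uniform on a list $(F_a)_{a\in\Z_m}$ of solutions, with repetitions allowed and $m$ prime. Indeed, rounding the probabilities to multiples of $1/m$, for a large prime $m$, changes $L$ and each $z_v$ by at most an arbitrarily small $\gamma$. The new cost function is at least $C(\zeta-\gamma)$ for $\zeta\ge\gamma$, so the strict inequality survives.

Let $0=\zeta_0<\zeta_1<\dots<\zeta_k$ be the values of $z$ that are at most $\kappa'$. Put
\[
 R_l:=R_{\zeta_l},\qquad C_l:=C(\zeta_l),\qquad C_{-1}:=0,\qquad w_l:=C_l-C_{l-1}\ge0 .
\]
Then $\int_0^{\kappa'}C=\sum_lw_l(\kappa'-\zeta_l)=\kappa'C_k-\sum_lw_l\zeta_l$. So we can fix a rational $\eta\in(0,1)$ with
\begin{equation}\label{eq:gap}
 \alpha'\Bigl(L+\sum_{l=0}^kw_l\zeta_l\Bigr)<(1-\eta)C_k .
\end{equation}
For each vertex $v$, order $\Z_m$ so that the labels $a$ with $v\in U(F_a)$ come first. Let $\rho_v(a)\in\{1,\dots,m\}$ be the position of $a$ in this order. Thus $F_a$ misses $v$ if and only if $\rho_v(a)\le mz_v$. Everything defined so far is a constant.

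\paragraph{The instances}
For an integer $N$, let $H$ consist of $M:=Nm$ copies of $G$ glued at the root. The copies are indexed by pairs $(i,b)\in\{1,\dots,N\}\times\Z_m$. We have $H\in\G$. The vertices of $H$ other than the root are triples $(i,b,v)$, and our penalty functions will ignore the root.

A \emph{secret} is a word $\omega\in\Z_m^N$. It gives the copy $(i,b)$ the label $\omega_i+b$. For a set $U$ of vertices of $H$, and for $0\le l\le k$ and $1\le j\le m$, define
\begin{align*}
 s_{l,j}(U)&:=\frac1N\,\#\{(i,b,v)\in U: v\in R_l,\ \rho_v(\omega_i+b)=j\},\\
 \bar s_l(U)&:=\frac1M\,\#\{(i,b,v)\in U: v\in R_l\}=\frac1m\sum_{j=1}^ms_{l,j}(U).
\end{align*}
The quantity $\bar s_l$ does not depend on $\omega$. The two penalty functions are
\begin{align*}
 \pi_\omega(U)&:=M\sum_{l=0}^kw_l\min\Bigl\{1-\eta,\ \frac1m\sum_{j=1}^m\min\{1,\,s_{l,j}(U)/\eta\}\Bigr\},\\
 \pi_*(U)&:=M\sum_{l=0}^kw_l\min\{1-\eta,\ \bar s_l(U)/\eta\}.
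\end{align*}
They are built from nonnegative additive functions by taking nonnegative combinations and minima with constants. Both operations preserve monotone submodularity.

\begin{lemma}\label{lem:gap}
For every secret $\omega$, the instance $(H,r,\pi_\omega)$ has a solution of cost at most $M(L+\sum_lw_l\zeta_l)$. Every solution of $(H,r,\pi_*)$ costs at least $(1-\eta)MC_k$.
\end{lemma}

\begin{proof}
For the first claim, use $F_a$ in each copy whose label is $a$. Each label occurs exactly $N$ times, so the length is $ML$. If $(i,b,v)$ is missed and $v\in R_l$, then $\rho_v(\omega_i+b)\le mz_v\le m\zeta_l$. So at most $m\zeta_l$ of the numbers $s_{l,j}$ are nonzero, and the penalty is at most $M\sum_lw_l\zeta_l$.

For the second claim, take any solution, and let $U$ be the set it misses. Its restriction to each copy is a solution for $(G,r)$, because the copies share only the root. Let $l$ be the largest index with $\bar s_l(U)<\eta$, or $l=-1$ if there is none. If $l\ge0$, fewer than $\eta M$ copies miss a vertex of $R_l$. So in either case the length is at least $(1-\eta)MC_l$. Each index $l'>l$ contributes $(1-\eta)Mw_{l'}$ to the penalty, for a total of $(1-\eta)M(C_k-C_l)$.
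\end{proof}

Next we show that the two functions agree unless $U$ carries information about the secret. Put $\delta:=\eta^2/(2m|V(G)|)$ and $I_{b,v}:=\{i:(i,b,v)\in U\}$. Say that $U$ \emph{reveals} $\omega$ if there are $a,b\in\Z_m$ and a vertex $v$ such that
\[
 \Bigl|\,\#\{i\in I_{b,v}:\omega_i=a\}-\frac{|I_{b,v}|}m\Bigr|>\delta N .
\]

\begin{lemma}\label{lem:agree}
If $U$ does not reveal $\omega$, then $\pi_\omega(U)=\pi_*(U)$.
\end{lemma}

\begin{proof}
Fix $l$. For each $j$,
\[
 s_{l,j}(U)=\frac1N\sum_{v\in R_l\setminus\{r\}}\ \sum_{b\in\Z_m}\#\{i\in I_{b,v}:\omega_i=\rho_v^{-1}(j)-b\}.
\]
Replacing each count by $|I_{b,v}|/m$ gives $\bar s_l(U)$. Hence $|s_{l,j}(U)-\bar s_l(U)|\le m|V(G)|\delta=\eta^2/2$, and the $m$ numbers $s_{l,j}(U)/\eta$ are within $\eta$ of one another.

If they are all at most $1$, the inner minima in $\pi_\omega$ have no effect, and their average is $\bar s_l(U)/\eta$. Otherwise they all exceed $1-\eta$, and the outer minimum equals $1-\eta$ in both functions. Either way the terms with index $l$ agree.
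\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(1)]
Choose $\omega$ uniformly at random. By Hoeffding's inequality, a fixed set reveals $\omega$ with probability at most $p:=2m^2|V(G)|\exp(-2\delta^2N)$.

Fix the random bits of an algorithm that makes at most $Q$ queries, and run it on $(H,r,\pi_*)$. The sets it queries, and the set missed by its output, do not depend on $\omega$. With probability at least $1-(Q+1)p$, none of them reveals $\omega$. In that event, Lemma~\ref{lem:agree} shows that the algorithm behaves identically on $(H,r,\pi_\omega)$, and that its output has the same cost in both instances. By Lemma~\ref{lem:gap} and~\eqref{eq:gap}, this cost exceeds $\alpha'$ times the optimum of $(H,r,\pi_\omega)$.

Averaging over the random bits, there is a secret on which the algorithm succeeds with probability at most $(Q+1)p$. Success probability $1/2$ thus forces $Q=2^{\Omega(N)}$, and $H$ has $\Theta(N)$ vertices.
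\end{proof}

For circuits, we follow~\cite{DV} and let the secret encode the satisfying assignment of a formula. A set that reveals the secret then allows us to recover it.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(2)]
Let $\varphi$ be a Boolean formula with at most one satisfying assignment. Encode assignments by a code $x\mapsto\omega(x)\in\Z_m^N$ that can be list-decoded from agreement $(1/m+\delta/m)N$, where $N$ is polynomial in the size of $\varphi$; see Appendix~\ref{app}.

We define $\pi_\varphi(U)$ by a polynomial-time procedure. For all $a,a',b\in\Z_m$ and all $v$, form the word that equals $a$ on $I_{b,v}$ and $a'$ elsewhere, and list-decode it. If one of the lists contains an assignment $x$ that satisfies $\varphi$, return $\pi_{\omega(x)}(U)$. Otherwise return $\pi_*(U)$. This procedure can be written as a circuit in polynomial time.

If $\varphi$ is unsatisfiable, then $\pi_\varphi=\pi_*$. Suppose that $x$ satisfies $\varphi$, and put $\omega:=\omega(x)$. We claim that $\pi_\varphi=\pi_\omega$. If $U$ does not reveal $\omega$, the two possible return values are equal by Lemma~\ref{lem:agree}.

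Now let $U$ reveal $\omega$ through the set $I_{b,v}$. The deviations of the $m$ symbol counts on this set sum to zero. So some symbol $a$ occurs on it at least $|I_{b,v}|/m+\delta N/m$ times. Some symbol $a'$ occurs outside it at least $(N-|I_{b,v}|)/m$ times. The corresponding word agrees with $\omega$ in at least $(1/m+\delta/m)N$ positions. Hence the procedure finds $x$ and returns $\pi_\omega(U)$, which proves the claim.

In particular, $\pi_\varphi$ is always monotone and submodular. By Lemma~\ref{lem:gap} and~\eqref{eq:gap}, an $\alpha'$-approximate solution of $(H,r,\pi_\varphi)$ costs less than $(1-\eta)MC_k$ if and only if $\varphi$ is satisfiable. By the theorem of Valiant and Vazirani, deciding this in polynomial time implies $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\appendix
\section{Basic definitions and cited results}\label{app}

A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own. A \emph{cactus} is a connected graph whose blocks are edges and cycles. By a \emph{series-parallel} graph we mean a graph of treewidth at most two. When we speak of one of these classes, or of planar graphs, we allow every choice of root and of edge lengths. Identifying the roots of several graphs creates no new blocks. It therefore preserves planarity, any bound on the treewidth, and the property of being a cactus.

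Besides~\eqref{eq:lovasz} and Hoeffding's inequality, the proofs rely on the following results.
\begin{itemize}
\item \pcst and \pctsp have PTASs on planar graphs and on graphs of any fixed treewidth~\cite{BHM}.
\item A submodular function given by an oracle can be minimized in polynomial time. Consider a rational polyhedron whose defining inequalities have polynomially bounded size. Given a separation oracle, one can decide in polynomial time whether it is empty, and optimize a linear function over it~\cite{GLS}.
\item For every fixed prime $m$ and every fixed $\delta'>0$, there is a polynomial-time encoding of bit strings $x$ by words $\omega(x)\in\Z_m^N$, with $N$ polynomial in the length of $x$, that has the following property. Given any word of $\Z_m^N$, one can list in polynomial time all $x$ for which $\omega(x)$ agrees with that word in at least $(1/m+\delta')N$ positions~\cite{GS}.
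\item If satisfiability can be decided in polynomial time for formulas promised to have at most one satisfying assignment, then $\mathrm{NP}=\mathrm{RP}$~\cite{VV}.
\end{itemize}

\end{document}
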